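\documentclass{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{mainquestion}{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ZZd}{{\mathbb{Z}^d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\alfad}{\{0,1,\dots,d\}}
\newcommand{\define}[1]{\textbf{#1}}

\title{Indistinguishable asymptotic pairs and circular orders}
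\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the indistinguishable asymptotic pairs on $\ZZd$, with no hypothesis on recurrence, on the alphabet or on the difference set. They are the lower and upper codings of a circularly ordered subgroup, and all of them are derived from limits of multidimensional Sturmian configurations. In particular, the pairs which satisfy the flip condition are exactly the \'etale limits of characteristic Sturmian pairs, as conjectured by Barbieri and Labb\'e. We also characterize uniformly recurrent indistinguishable pairs by their pattern complexity, and we determine the uniformly recurrent configurations which have the Sturmian complexity on all connected supports. Up to renaming symbols they are Sturmian when $d=2$, but there are other examples for every $d\geq3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
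\tableofcontents

\section{Introduction}

Modifying a configuration at finitely many sites destroys some occurrences of patterns and creates others. This article describes the modifications for which the losses and the gains cancel out for every pattern.

Let $\Sigma$ be a finite alphabet and let $\ZZd$ act on $\Sigma^\ZZd$ by $\sigma^n(x)_s=x_{n+s}$. Two configurations $x,y\in\Sigma^\ZZd$ are \define{asymptotic} if their \define{difference set} $D=\{n: x_n\neq y_n\}$ is finite. The pair is \define{trivial} if $x=y$. For a pattern $p\in\Sigma^S$ with finite support $S$, put $\occ_p(x)=\{n:\sigma^n x|_S=p\}$, and let $\Lcal_S(x)$ be the set of patterns with support $S$ which occur in $x$. An asymptotic pair is \define{indistinguishable} if
\[
\#(\occ_p(x)\setminus\occ_p(y))=\#(\occ_p(y)\setminus\occ_p(x))\quad\text{for every pattern }p.
\]
The notion arose in Gibbs theory \cite{BGMMT}. For $d=1$, Barbieri, Labb\'e and Starosta \cite{BLS} showed that all such pairs are obtained by substitutions and shifts from characteristic Sturmian sequences and their limits.

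The case $d\geq2$ was studied by Barbieri and Labb\'e \cite{BL}. Call $\alpha\in[0,1)^d$ \define{totally irrational} if $1,\alpha_1,\dots,\alpha_d$ are linearly independent over $\QQ$. The \define{characteristic Sturmian pair} of slope $\alpha$ is
\[
c_\alpha(n)=\sum_{i=1}^d\big(\lfloor\alpha_i+n\cdot\alpha\rfloor-\lfloor n\cdot\alpha\rfloor\big),\qquad
c'_\alpha(n)=\sum_{i=1}^d\big(\lceil\alpha_i+n\cdot\alpha\rceil-\lceil n\cdot\alpha\rceil\big).
\]
Replacing $n\cdot\alpha$ by $n\cdot\alpha+\rho$ in either formula gives the \define{Sturmian configurations}. Throughout,
\[
F=\{0,-e_1,\dots,-e_d\}.
\]
A pair in $\alfad^\ZZd$ satisfies the \define{flip condition} if $D=F$, the restriction $x|_F$ is bijective, $x_0=0$, and $y_n=x_n-1\bmod(d+1)$ for $n\in F$. An \define{\'etale limit} is a pointwise limit of asymptotic pairs whose difference sets stay in a fixed finite set.

Two main theorems are proved in \cite{BL}, both under the flip condition. The first says that a pair is indistinguishable if and only if $\#\Lcal_S(x)=\#\Lcal_S(y)=\#(F-S)$ for all nonempty finite connected $S$, where connectedness refers to the nearest neighbor graph. The second says that the \emph{uniformly recurrent} indistinguishable pairs are the pairs $(c_\alpha,c'_\alpha)$. Its authors conjectured that without uniform recurrence one obtains exactly the \'etale limits of these \cite[Conjecture 1]{BL}. They asked whether every indistinguishable pair is derived from such a limit \cite[Question 2]{BL}, and whether the complexity $\#(F-S)$ of a single uniformly recurrent configuration forces it to be Sturmian \cite[Question 1]{BL}. We settle these three problems.

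\subsection*{Main results}

A \define{circularly ordered subgroup} is a subgroup $H$ together with a translation invariant circular order on $H$. The order is carried by translation to every coset of $H$. For $a,b$ in the same coset, $(a,b)$ denotes the open arc from $a$ to $b$, with the convention that $(a,a)$ is the coset minus $a$. We say that an asymptotic pair $(x,y)$ is a \define{step pair} for $H$ if
\begin{equation}\label{eq:step}
x_a=y_b\quad\text{whenever } a-b\in H\text{ and }(a,b)\cap D=\varnothing .
\end{equation}
In other words, on each coset $x$ and $y$ are the right continuous and left continuous versions of one step function.

\begin{maintheorem}\label{thm:A}
Let $d\geq1$ and let $x,y\in\Sigma^\ZZd$ be a non-trivial asymptotic pair. The following are equivalent:
\begin{enumerate}[(i)]
\item The pair $(x,y)$ is indistinguishable.
\item The pair $(x,y)$ is a step pair for some circularly ordered subgroup of $\ZZd$.
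\item There are $1\leq r\leq d$, an injective homomorphism $\iota\colon\ZZ^r\to\ZZd$ and an \'etale limit $(c,c')$ of $r$-dimensional characteristic Sturmian pairs such that, for every $v\in\ZZd$, some sliding block code $\Phi_v$ satisfies
\[
x_{v+\iota(n)}=\Phi_v(c)_n\quad\text{and}\quad y_{v+\iota(n)}=\Phi_v(c')_n\qquad\text{for all }n\in\ZZ^r.
\]
\end{enumerate}
For such a pair, $x$ is uniformly recurrent if and only if (iii) holds with $r=d$ and $(c,c')=(c_\alpha,c'_\alpha)$ for some totally irrational $\alpha$.
\end{maintheorem}

The word ``derived'' is left undefined in \cite[Question 2]{BL}. Statement (iii) gives it a precise meaning for which the answer is positive and the converse also holds. Ranks $r<d$ do occur, for instance for a one-dimensional Sturmian pair written on one row of a constant background. The equivalence of (i) and (ii) is in fact true on every abelian group (Theorem~\ref{thm:abelian}).

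Given a circular order on the group $\ZZd$, list $F$ in this order as $f_0=0,f_1,\dots,f_d$ and put $f_{d+1}=f_0$. The \define{characteristic pair} $(c,c')$ of the order is defined by
\[
c_n=i\iff n\in[f_i,f_{i+1}),\qquad c'_n=i\iff n\in(f_i,f_{i+1}].
\]
The order pulled back from $\TT=\RR/\ZZ$ by $n\mapsto n\cdot\alpha$ gives $(c_\alpha,c'_\alpha)$. The next result proves \cite[Conjecture 1]{BL}.

\begin{maintheorem}\label{thm:B}
Let $d\geq1$ and $x,y\in\alfad^\ZZd$. The following are equivalent:
\begin{enumerate}[(i)]
\item $(x,y)$ is an indistinguishable asymptotic pair which satisfies the flip condition.
\item $(x,y)$ is the characteristic pair of a circular order on the group $\ZZd$.
\item $(x,y)$ is an \'etale limit of pairs $(c_{\alpha},c'_{\alpha})$ with $\alpha$ totally irrational.
\end{enumerate}
The circular order in (ii) is unique.
\end{maintheorem}

For uniformly recurrent pairs, the flip condition can also be removed from the characterization by complexity. Write $Q_k=\{-k,\dots,k\}^d$.

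\begin{maintheorem}\label{thm:C}
Let $d\geq1$ and let $x,y\in\Sigma^\ZZd$ be distinct, asymptotic and uniformly recurrent, with difference set $D$. The following are equivalent:
\begin{enumerate}[(i)]
\item The pair $(x,y)$ is indistinguishable.
\item There is $k$ such that $\#\Lcal_S(x)=\#(D-S)$ for every finite $S\supset Q_k$.
\item $\liminf_{k\to\infty}\big(\#\Lcal_{Q_k}(x)-\#(D-Q_k)\big)<+\infty$.
\end{enumerate}
\end{maintheorem}

We now turn to single configurations. Let $A$ be a finite abelian group and let $n\mapsto n^\star$ be an injective homomorphism $\ZZd\to\TT\times A$ such that each circle $\TT\times\{a\}$ contains at least two points of $F^\star$. These points cut the circles into $d+1$ arcs. Take the arcs all closed on the left or all closed on the right, and label them bijectively by $\alfad$. For $\rho\in\TT\times A$, the configuration which assigns to $n$ the label of the arc containing $\rho+n^\star$ is a \define{rotation coding} with group $A$. It is \define{linked} if, for each $i$ and on each circle, the points of $F^\star$ and the points of $(F-e_i)^\star$ do not lie in two disjoint arcs. The rotation codings with $A=0$ are the Sturmian configurations with their symbols permuted.

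\begin{maintheorem}\label{thm:D}
Let $d\geq2$ and let $w\in\alfad^\ZZd$ be uniformly recurrent. Then
\begin{equation}\label{eq:complexity}
\#\Lcal_S(w)=\#(F-S)\quad\text{for every nonempty finite connected }S\subset\ZZd
\end{equation}
if and only if $w$ is a linked rotation coding. There is a linked rotation coding with group $A$ if and only if $2\,\#A\leq d+1$.
\end{maintheorem}

Complexity does not see the names of the symbols, so \cite[Question 1]{BL} has to be understood up to a permutation of the alphabet. Its answer depends on the dimension.

\begin{maincorollary}\label{cor:MH}
Let $d\geq2$ and let $w$ be uniformly recurrent and satisfy \eqref{eq:complexity}. If $d=2$, or if the orbit closure of $w$ is minimal under every finite index subgroup, then $w$ is Sturmian up to a permutation of the alphabet. For every $d\geq3$ there is a uniformly recurrent $w$ which satisfies \eqref{eq:complexity} and is not Sturmian for any permutation of the alphabet.
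\end{maincorollary}

The case $d=2$ is a planar version of the theorem of Morse, Hedlund and Coven \cite{MH,CH}. Berth\'e and Vuillon computed the rectangular complexity of two-dimensional Sturmian configurations \cite{BV1} and described the uniformly recurrent configurations of rectangular complexity $mn+n$ \cite{BV2}.

Our proofs do not rely on the theorems of \cite{BL,BLS}, but several ingredients have precedents. Glasner and Megrelishvili \cite{GM} showed that Sturmian-like $\ZZd$-systems are circularly ordered. The lexicographic construction of circular orders and their approximation by rotations are known, see \cite{BS,CMR}. The routings of Section~\ref{sec:step} are virtual permutations in the sense of \cite{KOV}, and Lemma~\ref{lem:dichotomy} is related to the circular arrangement of minimum cuts in a graph \cite{DKL}. The proof of Theorem~\ref{thm:C} is close in spirit to rigidity results for minimal actions on curves such as \cite{SXY}.

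\subsection*{Open questions}

We do not address Questions 3 and 4 of \cite{BL}. Our arguments also leave the following open.

\begin{mainquestion}
For which non-abelian groups is every indistinguishable asymptotic pair a step pair for a subgroup with a one-sided invariant circular order?
\end{mainquestion}

\begin{mainquestion}
Which configurations satisfy \eqref{eq:complexity} without being uniformly recurrent?
\end{mainquestion}

\textbf{Structure of the article}. Section~\ref{sec:prelim} collects basic facts on step pairs. Section~\ref{sec:step} shows that indistinguishable pairs are step pairs. Theorems~\ref{thm:B} and~\ref{thm:A} are proved in Section~\ref{sec:sturmian}, Theorem~\ref{thm:C} in Section~\ref{sec:complexity}, and Theorem~\ref{thm:D} in Section~\ref{sec:single}.

\section{Preliminaries}\label{sec:prelim}

Our induction passes through quotients of $\ZZd$, so in this section and the next we work on an abelian group $\Gamma$. The definitions of asymptotic, indistinguishable and step pairs are unchanged. We always denote by $D$ the difference set of $(x,y)$.

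\subsection{Local functions and pattern graphs}

A function $\phi\colon\Sigma^\Gamma\to\ZZ$ is \define{local} if it depends only on the coordinates in some finite set $S$. Its \define{boundary} is
\[
\partial\phi(n)=\phi(\sigma^nx)-\phi(\sigma^ny),\qquad n\in\Gamma,
\]
which vanishes outside $D-S$. The pair is indistinguishable if and only if $\sum_n\partial\phi(n)=0$ for every local $\phi$.

Let $G_S$ be the directed multigraph with vertex set $\Lcal_S(x)\cup\Lcal_S(y)$ which has, for each $n\in D-S$, one edge named $n$ from $\sigma^ny|_S$ to $\sigma^nx|_S$. It has no loops. The pair is indistinguishable if and only if, in every $G_S$, each vertex has equal in-degree and out-degree.

If $(x,y)$ is indistinguishable, then $x$ and $y$ have the same patterns, and hence the same stabilizer $P$. Since $D+P=D$, the group $P$ is finite unless $x=y$.

\subsection{Circular orders and step pairs}

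A \define{circular order} on a set is a relation $R$ on triples of distinct points, invariant under cyclic permutation, such that for every $a$ the condition $(a,b,c)\in R$ defines a linear order $b<c$ on the complement of $a$. For $a\neq c$, the arc $(a,c)$ is the set of $b$ with $(a,b,c)\in R$. We put $[a,c)=\{a\}\cup(a,c)$ and $(a,c]=(a,c)\cup\{c\}$.

Let $H\leq\Gamma$ be circularly ordered and let $T\subset\Gamma$ be finite. For $a\in T$, let $\nu_T(a)$ be the unique $b\in T\cap(a+H)$ such that $(a,b)\cap T=\varnothing$. Then $\nu_T$ is a permutation of $T$, and $\nu_{T+s}(a+s)=\nu_T(a)+s$.

\begin{lemma}\label{lem:patterns}
Let $(x,y)$ be a step pair for $H$, let $S$ be finite and let $T\supset D-S$ be finite.
\begin{enumerate}
\item For $a\in T$, the patterns $\sigma^nx|_S$ with $n\in[a,\nu_T(a))$ and $\sigma^ny|_S$ with $n\in(a,\nu_T(a)]$ are all equal.
\item If a coset $C$ misses $D-S$, the patterns $\sigma^nx|_S$ and $\sigma^ny|_S$ with $n\in C$ are all equal.
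\item The pair $(x,y)$ is indistinguishable.
\item If $D-S$ meets every coset, then $\Lcal_S(x)=\{\sigma^ax|_S:a\in D-S\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If an arc $(n,m)$ misses $D-S$, then $(n+s,m+s)$ misses $D$ for every $s\in S$, so $\sigma^nx|_S=\sigma^my|_S$ by \eqref{eq:step}. This gives (2). It gives (1) when applied to the arcs $(n,\nu_T(a))$ and $(a,n)$. For $T=D-S$, (1) says that the edge $\nu_T(a)$ of $G_S$ starts where the edge $a$ ends, whence (3). Finally, (4) follows from (1).
\end{proof}

Conversely, choose a finite set $T$, and assign a symbol to each arc between consecutive points of $T$ and to each coset which misses $T$. Let $x$ and $y$ be obtained by closing the arcs on the left and on the right respectively. Then $(x,y)$ is a step pair, because the symbol does not change across a point of $T\setminus D$. In particular, characteristic pairs are step pairs.

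It is convenient to unroll the circular order. A \define{winding} in $\Gamma$ is a triple $(L,z,\lambda)$, where $L$ is a linearly ordered abelian group, $z>0$ is an element whose multiples are unbounded in $L$, and $\lambda\colon L\to\Gamma$ is a homomorphism with kernel $\ZZ z$. The bijection $\lambda\colon[0,z)\to\lambda(L)$ makes $\lambda(L)$ a circularly ordered subgroup. Rieger's theorem states that every circularly ordered abelian group arises in this way, see \cite[Ch.~IV, \S6]{Fuchs} or \cite[\S2]{GLL}.

An asymptotic pair is a step pair for $\lambda(L)$ if and only if, for all $n\in\Gamma$ and $\ell>0$,
\begin{equation}\label{eq:winding}
x_n=y_{n+\lambda(\ell)}\quad\text{whenever }n+\lambda(\ell')\notin D\text{ for all }0<\ell'<\ell .
\end{equation}
Indeed, for $\ell\leq z$ this is \eqref{eq:step}. For $\ell>z$ the hypothesis says that the coset of $n$ misses $D$, and the conclusion then follows from the case $\ell\leq z$.

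\section{Indistinguishable asymptotic pairs are step pairs}\label{sec:step}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:abelian}
Let $\Gamma$ be an abelian group. An asymptotic pair in $\Sigma^\Gamma$ is indistinguishable if and only if it is a step pair for some circularly ordered subgroup of $\Gamma$.
\end{theorem}

One direction is Lemma~\ref{lem:patterns}. For the other, fix an indistinguishable pair $(x,y)$. We first arrange $\Gamma$ into circles with no regard for translation invariance. We then find a subgroup along which invariance is forced.

\subsection{Routings}

A \define{routing} is a partition of $\Gamma$ into circularly ordered sets, called \define{circuits}, such that for every local function $\phi$,
\begin{equation}\label{eq:routing}
\phi(\sigma^ax)=\phi(\sigma^by)\quad\text{whenever $a,b$ lie in one circuit and $\partial\phi$ vanishes on $(a,b)$.}
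\end{equation}

\begin{lemma}\label{lem:routing}
There exists a routing.
\end{lemma}

\begin{proof}
Let $S$ be finite. By indistinguishability there is a permutation $\pi$ of $D-S$ with $\sigma^nx|_S=\sigma^{\pi(n)}y|_S$. Take as circuits the cycles of $\pi$ and the singletons outside $D-S$. Following $\pi$ from $a$ to $b$ shows that \eqref{eq:routing} holds for all $\phi$ which depend only on $S$.

The partitions into circularly ordered sets form a closed subset of $\{0,1\}^{\Gamma^2}\times\{0,1\}^{\Gamma^3}$. For each $\phi$, condition \eqref{eq:routing} is closed, since $\partial\phi$ has finite support. We have just satisfied any finite number of these conditions, and we conclude by compactness.
\end{proof}

\subsection{The subgroup of two-point boundaries}

Write $\delta_a$ for the indicator function of $a\in\Gamma$. As $\partial(\phi\circ\sigma^{-g})(n)=\partial\phi(n-g)$, the boundaries of local functions form a translation invariant group. Therefore
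\[
K=\{h\in\Gamma:\delta_0-\delta_h=\partial\phi\text{ for some local }\phi\}
\]
is a subgroup, and $\delta_a-\delta_b$ is a boundary if and only if $a-b\in K$.

\begin{lemma}\label{lem:dichotomy}
At least one of the following holds.
\begin{enumerate}
\item $(x,y)$ is a step pair for some circular order on the group $K$.
\item The group $K$ has an invariant linear order, carried by translation to its cosets, such that $x_a=y_b$ whenever $a<b$ lie in one coset and no point of $D$ lies strictly between them.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a routing. Let $a\neq b$ and $\partial\phi=\delta_a-\delta_b$. Then $b$ lies in the circuit of $a$, as otherwise \eqref{eq:routing} applied to the arc $(a,a)$ would give $\partial\phi(a)=0$. So the circuits are unions of cosets of $K$. Moreover, by \eqref{eq:routing}, the function $n\mapsto\phi(\sigma^nx)$ is constant on $[a,b)$, and is smaller by one on $[b,a)$. The function $n\mapsto\phi(\sigma^ny)$ takes the same two values on $(a,b]$ and $(b,a]$. Thus, for $n$ in the circuit of $a$,
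\begin{equation}\label{eq:detect}
n\in[a,b)\iff\phi(\sigma^nx)=\phi(\sigma^ax),\qquad n\in(a,b]\iff\phi(\sigma^ny)=\phi(\sigma^ax).
\end{equation}
We apply this also to $\phi\circ\sigma^{-g}$, whose boundary is $\delta_{a+g}-\delta_{b+g}$. If $n$ is in the circuit of $a$ and $n+g$ is in the circuit of $a+g$, we obtain
\begin{equation}\label{eq:covariant}
n\in[a,b)\iff n+g\in[a+g,b+g).
\end{equation}
In particular, the circular orders induced on the cosets of $K$ are the translates of one invariant circular order on $K$.

Suppose that some coset is a whole circuit. Let $a,b$ be points of it and let $s\in\Gamma$ be such that $(a+s,b+s)$ misses $D$. Then \eqref{eq:routing}, applied to the indicator functions of the symbols at the coordinate $s$, gives $x_{a+s}=y_{b+s}$. As $s$ is arbitrary, (1) holds.

Suppose now that no coset is a whole circuit. Let $C$ be a coset, and let $n\notin C$ be a point of its circuit. We claim that, for distinct $a,b\in C$, the coset $n+K$ lies entirely in $(a,b)$ or entirely in $(b,a)$. Otherwise there are $m,m'\in n+K$ with $m\in(a,b)$ and $m'\in(b,a)$. Choose local functions with $\partial\phi=\delta_a-\delta_b$ and $\partial\psi=\delta_m-\delta_{m'}$, and let $\chi$ be the indicator function of
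\[
\{w:\phi(w)=\phi(\sigma^ax)\text{ and }\psi(w)=\psi(\sigma^mx)\}.
\]
Its boundary vanishes outside $\{a,m,b,m'\}$. By \eqref{eq:detect}, for $t$ in the circuit, $\chi(\sigma^tx)=1$ exactly on $[m,b)$ and $\chi(\sigma^ty)=1$ exactly on $(m,b]$. Hence $\partial\chi=\delta_m-\delta_b$ and $m\in C$, a contradiction.

Order $C$ linearly by cutting the circuit at $n$, so that $a<b$ if and only if $n\notin[a,b)$, for $a\neq b$. By \eqref{eq:covariant} and the claim, this order is invariant under $K$. Consequently, for $h\in K\setminus\{0\}$, we have $a<a+h$ if and only if $a+h\in(a,a+2h)$, that is, if and only if $h\in(0,2h)$. This condition depends neither on $n$ nor on $C$. So the linear orders on the cosets are the translates of one invariant order on $K$.

Since the order does not depend on $n$, for $a<b$ in $C$ the arc $(a,b)$ of the circuit contains no point outside $C$. It is therefore the interval of $C$ between $a$ and $b$. Now \eqref{eq:routing}, applied to the indicator functions of the symbols at the origin, gives (2).
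\end{proof}

The lemma is only useful when $K\neq0$. This is ensured by a counting argument.

\begin{lemma}\label{lem:Knonzero}
Suppose that $\Gamma$ is finitely generated, that $x$ has trivial stabilizer, and that $y\neq\sigma^ax$ for every $a$ of finite order, including $a=0$. Then $K\neq0$.
\end{lemma}

\begin{proof}
Write $\Gamma=\ZZ^k\oplus A$ with $A$ finite. For finite $B\subset\ZZ^k$, the group $A$ acts by shifts on the patterns with support $B+A$. By the hypotheses we can fix $B$ such that the $2\,\#A$ patterns $\sigma^ax|_{B+A}$ and $\sigma^ay|_{B+A}$, $a\in A$, are distinct. Let $E$ be the set of $m\in\ZZ^k$ for which $\sigma^mx|_{B+A}$ and $\sigma^my|_{B+A}$ lie in different $A$-orbits. It is finite and contains $0$. Let $m_0$ be its lexicographically least element.

Let $Q\subset\ZZ^k$ be a cube, and put
\[
S=Q+A,\qquad N=\{n\in\ZZ^k:(B-n)\cup(B+m_0-n)\subset Q\}.
\]
For each $n\in N$, join the $A$-orbit of $\sigma^nx|_S$ to the $A$-orbit of $\sigma^ny|_S$ by an edge. Both orbits have $\#A$ elements, as one sees by restricting to $B-n+A$.

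These edges form a forest. Indeed, suppose that there is a cycle, and let $n$ be its lexicographically largest edge. The $A$-orbit of the restriction to $B+m_0-n+A$ changes along an edge $n'$ exactly when $n'-n+m_0\in E$. This holds for $n'=n$ and fails for the other edges of the cycle. But it is impossible to change exactly once along a cycle.

The forest thus has at least $\#N$ vertices. All the patterns in these orbits are endpoints of edges of $G_S$, because $D-S$ is invariant under $A$. So $G_S$ has at least $\#A\,\#N$ non-isolated vertices. As $Q$ grows, both $\#A\,\#N$ and the number of edges $\#(D-S)$ are asymptotic to $\#A\,\#Q$. Hence, for large $Q$, some non-isolated vertex has in-degree less than $2$. It then has exactly one incoming edge $a$ and one outgoing edge $b\neq a$. The indicator function of its cylinder has boundary $\delta_a-\delta_b$, so $0\neq a-b\in K$.
\end{proof}

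\subsection{Proof of Theorem~\ref{thm:abelian}}

\begin{proof}
Assume first that $\Gamma$ is finitely generated. Its subgroups satisfy the ascending chain condition, so we may assume that the theorem holds on $\Gamma/P$ for every subgroup $P\neq0$. A trivial pair is a step pair for the zero subgroup, so let $x\neq y$. We look for a winding which satisfies \eqref{eq:winding}.

\textbf{Case 1:} the stabilizer $P$ of $x$ is not trivial. It is finite, and $(x,y)$ descends to a pair on $\Gamma/P$. This pair is indistinguishable, because all counts of occurrences are divided by $\#P$. Let $(L,z,\bar\lambda)$ be a winding for it. The group $L$ is finitely generated and torsion free, hence free, so $\bar\lambda$ lifts to a homomorphism $\lambda\colon L\to\Gamma$. The kernel of $\lambda$ is generated by $qz$, where $q$ is the order of $\lambda(z)\in P$. Since $x$, $y$ and $D$ are invariant under $P$, the winding $(L,qz,\lambda)$ satisfies \eqref{eq:winding}.

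\textbf{Case 2:} $y=\sigma^ax$ for some $a$ of finite order $q$. Then $x_n=y_{n-a}$ for all $n$, so the winding $(\ZZ,q,\ell\mapsto-\ell a)$ satisfies \eqref{eq:winding}.

\textbf{Case 3:} neither of the above. Then $K\neq0$ by Lemma~\ref{lem:Knonzero}, and we may assume that alternative (2) of Lemma~\ref{lem:dichotomy} holds. Define $\bar x,\bar y\in\Sigma^{\Gamma/K}$ as follows. If a coset $C$ meets $D$, put $\bar x_C=x_{\max(C\cap D)}$ and $\bar y_C=y_{\min(C\cap D)}$. Otherwise $x$ and $y$ are equal and constant on $C$, and we let $\bar x_C=\bar y_C$ be their value. The pair $(\bar x,\bar y)$ is asymptotic, and
\begin{equation}\label{eq:ends}
\begin{aligned}
x_a&=\bar x_{a+K}&&\text{if no point of $D\cap(a+K)$ is greater than $a$,}\\
y_b&=\bar y_{b+K}&&\text{if no point of $D\cap(b+K)$ is smaller than $b$.}
\end{aligned}
\end{equation}

Let $\bar\phi$ be a local function on $\Sigma^{\Gamma/K}$. Choose a set $S\subset\Gamma$ of representatives for the coordinates on which it depends, and let $\phi$ be the corresponding local function on $\Sigma^\Gamma$. Suppose that a coset $C$ meets $D-S$ in the points $a_1<\dots<a_j$. Then $\sigma^{a_i}x|_S=\sigma^{a_{i+1}}y|_S$ for $i<j$, so by \eqref{eq:ends},
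\[
\sum_{n\in C}\partial\phi(n)=\phi(\sigma^{a_j}x)-\phi(\sigma^{a_1}y)=\bar\phi(\sigma^C\bar x)-\bar\phi(\sigma^C\bar y).
\]
If $C$ misses $D-S$, the first and last expressions both vanish. Summing over $C$ shows that $(\bar x,\bar y)$ is indistinguishable. Let $(\bar L,\bar z,\bar\lambda)$ be a winding for it, and put
\[
L=\{(\ell,g)\in\bar L\times\Gamma:\bar\lambda(\ell)=g+K\},\qquad z=(\bar z,0),\qquad\lambda(\ell,g)=g.
\]
Declare $(\ell,g)$ positive if $\ell>0$, or if $\ell=0$ and $g>0$ in $K$. Then $(L,z,\lambda)$ is a winding in $\Gamma$.

Suppose that $n$ and $(\ell,g)>0$ satisfy the hypothesis of \eqref{eq:winding}. If $\ell=0$, then $x_n=y_{n+g}$ by Lemma~\ref{lem:dichotomy}(2). If $\ell>0$, then $D$ has no point above $n$ in $n+K$, has no point below $n+g$ in $n+g+K$, and misses the cosets $n+\bar\lambda(\ell')$ for $0<\ell'<\ell$. By \eqref{eq:ends} and by \eqref{eq:winding} for $(\bar x,\bar y)$, we get
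\[
x_n=\bar x_{n+K}=\bar y_{n+g+K}=y_{n+g}.
\]
This completes the finitely generated case.

Now let $\Gamma$ be arbitrary. The restriction of $(x,y)$ to a finitely generated subgroup $\Gamma_1\supset D$ is indistinguishable, since $D-S\subset\Gamma_1$ for $S\subset\Gamma_1$. Thus some circularly ordered subgroup satisfies \eqref{eq:step} for all $a,b\in\Gamma_1$. The circularly ordered subgroups form a closed subset of $\{0,1\}^\Gamma\times\{0,1\}^{\Gamma^3}$, and for fixed $a,b$ condition \eqref{eq:step} is closed. The theorem follows by compactness.
\end{proof}

\section{Circular orders and Sturmian configurations}\label{sec:sturmian}

We return to $\Gamma=\ZZd$.

\subsection{Patterns with connected support}

Two nonempty finite subsets of a circularly ordered set are \define{linked} if there are no $a\neq b$ such that one lies in $(a,b]$ and the other in $(b,a]$. Equivalently, they do not lie in two disjoint arcs. Sets with a common point are linked.

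\begin{lemma}\label{lem:linked}
Let $(x,y)$ be a step pair for $H$ with difference set $F$. Suppose that $x|_F$ is injective and that $F$ meets every coset of $H$. The following are equivalent:
\begin{enumerate}
\item For every coset $C$ and every $i$, the sets $F\cap C$ and $(F-e_i)\cap C$ are linked.
\item For every nonempty finite connected $S$, the map $a\mapsto\sigma^ax|_S$ is a bijection from $F-S$ to $\Lcal_S(x)$.
\end{enumerate}
Both hold if $H=\ZZd$.
\end{lemma}

\begin{proof}
The map in (2) is onto by Lemma~\ref{lem:patterns}. Suppose that $\sigma^ax|_S=\sigma^bx|_S$ for distinct $a,b\in F-S$. For each $s\in S$, the points $a+s$ and $b+s$ lie in the same arc $[f,\nu_F(f))$, because $x|_F$ is injective. Hence $a$ and $b$ lie in one coset $C$, and the nonempty set $(F-s)\cap C$ is contained either in $(a,b]$ or in $(b,a]$. Both possibilities occur as $s$ varies, since $a,b\in F-S$. By connectedness they occur for two neighbors $s$ and $s+e_i$. Translating by $s$, we see that (1) fails on the coset $C+s$.

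Conversely, suppose that $F\cap C$ and $(F-e_i)\cap C$ lie in disjoint arcs, and let $a$ and $b$ be their respective last points in these arcs. Then $(a,b]$ misses $F$ and $(b,a]$ misses $F-e_i$. So $x_a=x_b$ and $x_{a+e_i}=x_{b+e_i}$, and (2) fails for $S=\{0,e_i\}$.

If $H=\ZZd$, then (1) holds because $-e_i$ belongs to both $F$ and $F-e_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

\begin{proof}
Assume (i). By Theorem~\ref{thm:abelian}, $(x,y)$ is a step pair for some $H$. Let $f_i\in F$ be the position of the symbol $i$ in $x|_F$, with indices modulo $d+1$. We have $y_{\nu_F(f_i)}=x_{f_i}=i$, so the flip condition gives $\nu_F(f_i)=f_{i+1}$. Therefore $F$ lies in one coset, and $H=\ZZd$. The points $f_0=0,f_1,\dots,f_d$ are in circular order, and Lemma~\ref{lem:patterns} gives (ii).

Assume (ii), and let $(L,z,\lambda)$ be a winding for the order. Let $\ell_i\in(0,z)$ be the lift of $e_i$, so that $z,\ell_1,\dots,\ell_d$ is a basis of $L$. Given a finite set $T\supset F$, let $0=t_0<\dots<t_m$ be the lifts of its points to $[0,z)$, and put $t_{m+1}=z$. The differences $t_{j+1}-t_j$ are positive, so no non-trivial combination of them with nonnegative rational coefficients vanishes. As they are integer vectors, $0$ is not in their convex hull in $L\otimes\RR$. Hence some linear form $\omega$ is positive on all of them.

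Normalize $\omega(z)=1$, and perturb the numbers $\alpha_i=\omega(\ell_i)$ so that $1,\alpha_1,\dots,\alpha_d$ are rationally independent while the finitely many strict inequalities persist. We have $0<\alpha_i<1$, since $z-\ell_i$ is the lift of $-e_i\in T$. The map $n\mapsto n\cdot\alpha\bmod1$ preserves the circular order on $T$. Thus $(c_\alpha,c'_\alpha)$ agrees with $(x,y)$ on $T$. All these pairs have difference set $F$, so letting $T$ increase to $\ZZd$ gives (iii).

Assume (iii). Each $(c_\alpha,c'_\alpha)$ is a characteristic pair, so it satisfies the flip condition and is indistinguishable by Lemma~\ref{lem:patterns}. The flip condition passes to the limit. So does each identity $\sum_{n\in F-S}\partial\phi(n)=0$, which involves finitely many coordinates. This gives (i).

Finally, let $S$ be finite and connected. By Lemmas~\ref{lem:patterns} and~\ref{lem:linked}, $\nu_{F-S}(a)$ is the only $b\in F-S$ with $\sigma^by|_S=\sigma^ax|_S$. Hence the pair determines the order on every $F-S$, and so on $\ZZd$.
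\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

We first determine the orders which can give uniformly recurrent pairs.

\begin{proposition}\label{prop:ur}
Let $x,y\in\Sigma^\ZZd$ be a non-trivial step pair for $H$, with $x$ uniformly recurrent. Then $H$ has finite index, and its circular order is pulled back from $\TT$ by an injective homomorphism $\theta\colon H\to\TT$.
\end{proposition}

\begin{proof}
The stabilizer of $x$ is finite, hence trivial. So for $h\neq0$ the set $M_h=\{n:x_n\neq x_{n+h}\}$ is nonempty. By uniform recurrence it has positive lower density along the cubes $Q_k$. We have $H\neq0$ because $x\neq y$, and $M_h\subset D+H$ for $h\in H$. Therefore $H$ has finite index.

Let $(L,z,\lambda)$ be a winding for $H$. If $L$ is not Archimedean, there is $\ell>0$ with $j\ell<z$ for all $j\geq1$. Put $h=\lambda(\ell)\neq0$. For each $n$, the arcs $(n+jh,n+(j+1)h]$, $j\in\ZZ$, are pairwise disjoint, and $n+jh$ belongs to $M_h$ only if the corresponding arc meets $D$. So $M_h$ has at most $\#D$ points on each line $n+\ZZ h$ and has density zero, a contradiction. Thus $L$ is Archimedean. By H\"older's theorem \cite[Ch.~IV, \S1]{Fuchs} it embeds in $\RR$ as an ordered group, and we may send $z$ to $1$. This embedding induces $\theta$.
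\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Statements (i) and (ii) are equivalent by Theorem~\ref{thm:abelian}.

Assume (ii) for a subgroup $H$, which is nonzero as $x\neq y$. Choose an isomorphism $\iota\colon\ZZ^r\to H$ and pull the order back to $\ZZ^r$. Its characteristic pair $(c,c')$ is an \'etale limit of Sturmian pairs by Theorem~\ref{thm:B}. Let $F_r\subset\ZZ^r$ be the difference set of $(c,c')$.

For $v\in\ZZd$, the configurations $u_n=x_{v+\iota(n)}$ and $u'_n=y_{v+\iota(n)}$ form a step pair for $\ZZ^r$. Choose a finite connected $S\subset\ZZ^r$ such that $T=F_r-S$ contains its difference set. By Lemma~\ref{lem:linked}, the patterns $\sigma^ac|_S$ with $a\in T$ are distinct. So there is a block map which sends $\sigma^ac|_S$ to $u_a$ for each $a\in T$. Let $\Phi_v$ be the associated sliding block code. By Lemma~\ref{lem:patterns}, both $\Phi_v(c)$ and $u$ equal $u_a$ on $[a,\nu_T(a))$, and both $\Phi_v(c')$ and $u'$ equal $u_a$ on $(a,\nu_T(a)]$. This proves (iii).

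Assume (iii). By Theorem~\ref{thm:B}, $(c,c')$ is a step pair for a circular order on $\ZZ^r$. By Lemma~\ref{lem:patterns}(1) and the remark which follows that lemma, so is each $(\Phi_v(c),\Phi_v(c'))$. Hence (ii) holds for $H=\iota(\ZZ^r)$.

If $x$ is uniformly recurrent, Proposition~\ref{prop:ur} shows that in the above construction $r=d$ and the order on $\ZZ^r$ comes from an injective homomorphism $n\mapsto n\cdot\alpha\bmod1$. Then $\alpha$ is totally irrational and $(c,c')=(c_\alpha,c'_\alpha)$. Conversely, suppose that (iii) holds in this form. Applying the codes $\Phi_v$ for $v$ in a finite transversal of $\iota(\ZZd)$ gives a continuous map which sends $c_\alpha$ to $x$ and intertwines $\sigma^n$ with $\sigma^{\iota(n)}$. Since $c_\alpha$ codes a minimal rotation by half-open arcs, it is uniformly recurrent, and therefore so is $x$.
\end{proof}

\section{The complexity of uniformly recurrent pairs}\label{sec:complexity}

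In this section $x\neq y$ are asymptotic and uniformly recurrent. Every pattern of either one occurs far from $D$, so they lie in the same minimal subshift $X$. The action on $X$ is free, since a period of one point would be a period of all points and would preserve $D$. Fix an invariant probability measure $\mu$ on $X$. It is positive on nonempty open sets. We identify the vertices of $G_S$ with cylinders of $X$, and put
\[
\varepsilon(S)=\#\Lcal_S(x)-\#(D-S).
\]
This quantity is invariant under translations of $S$.

\begin{lemma}\label{lem:forest}
There is a cube $Q$ with the following property. If $S\subset S'$ are finite and $S$ contains a translate of $Q$, then $\varepsilon(S)\leq\varepsilon(S')$. In case of equality, the edges of $G_{S'}$ outside $D-S$ form a forest whose trees are the fibers of the restriction map $\Lcal_{S'}(x)\to\Lcal_S(x)$, and $G_S$ is obtained by contracting these trees.
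\end{lemma}

\begin{proof}
By freeness and compactness there is a cube $Q$ such that $w|_Q\neq\sigma^hw|_Q$ for all $w\in X$ and all nonzero $h\in D-D$. The same then holds for every translate of $Q$.

An edge of $G_{S'}$ outside $D-S$ joins two patterns with the same restriction to $S$. Suppose that such edges form an undirected cycle. Let $a$ be one of them, and choose $s\in S'$ with $a+s\in D$. The symbol at $s$ changes along $a$, so it also changes along another edge $b$ of the cycle. Then $b+s\in D$, so $0\neq b-a\in D-D$. But all vertices of the cycle agree on $S$, so $\sigma^ax|_S=\sigma^bx|_S$. This contradicts the choice of $Q$.

These edges therefore form a spanning forest with $\varepsilon(S')+\#(D-S)$ trees, counting isolated vertices. Each tree lies in a single fiber, and there are $\varepsilon(S)+\#(D-S)$ fibers. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
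If (i) holds, Theorem~\ref{thm:abelian}, Proposition~\ref{prop:ur} and Lemma~\ref{lem:patterns}(4) give $\varepsilon(Q_k)\leq0$ for large $k$, whence (iii). Clearly (ii) implies (iii).

Assume (iii). By Lemma~\ref{lem:forest}, the integers $\varepsilon(Q_k)$ are eventually nondecreasing, so they are constant from some $k_0$ on. Take $k_0$ with $Q\subset Q_{k_0}$, and call a finite set \define{large} if it contains a translate of $Q_{k_0}$. Then $\varepsilon$ is constant on large sets, and for large $S\subset S'$ the graph $G_S$ is obtained from $G_{S'}$ by contracting trees. We shall show that, for large $S$, the graph $G_S$ is a disjoint union of directed cycles. This gives $\varepsilon(S)=0$, which is (ii). It also gives (i), as every local function depends only on some large set.

\textbf{Step 1: components.} The connected components of $G_S$ define a clopen partition of $X$. This partition does not change when $S$ is enlarged, so it is the same for all large $S$. The shifts therefore permute its parts, and they do so transitively by minimality. Let $H$ be the common stabilizer of the parts, a subgroup of finite index. The edge $n$ belongs to the part which contains $\sigma^nx$. So the edges of a component are the points of $D-S$ in one coset of $H$. Increasing $k_0$, we may assume that every component has an edge.

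\textbf{Step 2: there is no bridge.} Suppose that deleting an edge $a$ splits its component into clopen sets $U$ and $V$, with $\mu(U)\leq\mu(V)$. The boundaries of $\ind_U$ and $\ind_V$ have support $\{a\}$. For $h\in H\setminus\{0\}$, the sets $U'=\sigma^hU$ and $V'=\sigma^hV$ partition the same part of $X$, and their boundaries have support $\{a+h\}$.

Take a large $S'$ such that all four sets are unions of vertices of $G_{S'}$. Deleting $a$ and $a+h$ from the corresponding component leaves at most three pieces, and $\ind_U$ and $\ind_{U'}$ are constant on each piece. Hence one of $U\cap U'$, $U\cap V'$, $V\cap U'$, $V\cap V'$ is empty. In the last three cases we have respectively $U\subset U'$, $U'\subset U$ or $V\subset U'$. Comparing measures, the inclusion is an equality of clopen sets, which is impossible as their boundaries have different supports. So $U\cap\sigma^hU=\varnothing$ for all nonzero $h\in H$. This contradicts the finiteness of $\mu$.

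\textbf{Step 3: all degrees are two.} By Step 2, every vertex has total degree at least $2$. For a clopen set $U$, choose a large $S$ such that $U$ is a union of vertices of $G_S$, and put
\[
\kappa(U)=\sum_{p\subset U}(\deg p-2).
\]
Contracting a tree adds up the values of $\deg p-2$ over its vertices, so $\kappa(U)$ does not depend on $S$. Thus $\kappa$ is finitely additive and shift invariant, with values in the nonnegative integers. By freeness, each point has a clopen neighborhood with more than $\kappa(X)$ pairwise disjoint translates, and $\kappa$ must vanish on it. By compactness $\kappa(X)=0$. So every component of $G_S$ is an undirected cycle.

\textbf{Step 4: the cycles are directed.} By translation it suffices to treat the component $X_0$ whose edges lie in $H$. Choose a sense in which to travel around its cycle, compatibly with the contractions, for all large $S$ at once. For $a\in H$, let $\theta(a)\in\RR/\mu(X_0)\ZZ$ be the total measure of the vertices met on the way from the edge $0$ to the edge $a$. This does not depend on the large set $S$ with $0,a\in D-S$, and $\theta$ is injective since vertices have positive measure.

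For $h\in H$, the shift $\sigma^h$ gives a measure preserving isomorphism of directed graphs $G_S\to G_{S-h}$ which sends the edge $a$ to the edge $a+h$. If it reversed the chosen sense, we would have $\theta(a+h)=\theta(h)-\theta(a)$ for all $a\in H$. Then $\theta(2h)=0$ and so $h=0$, which is absurd. Hence every such shift preserves the chosen sense. As $H$ acts transitively on itself, all edges point the same way around the cycle.
\end{proof}

\section{Configurations with the Sturmian complexity}\label{sec:single}

The proof of Theorem~\ref{thm:D} rests on the observation that, for $d\geq2$, condition \eqref{eq:complexity} applies to cubes with a hole, and this produces an asymptotic pair.

\subsection{Finding an asymptotic pair}

\begin{lemma}\label{lem:hole}
Let $d\geq2$. If $w$ satisfies \eqref{eq:complexity}, then its orbit closure contains an asymptotic pair with difference set $F$.
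\end{lemma}

\begin{proof}
Let $k\geq3$ and $F'\subset F$. The set $Q_k\setminus F'$ is connected. Indeed, the boundary of $Q_k$ is connected, each point of $Q_k\setminus F$ is joined to it by a segment parallel to $e_1$ which avoids $F$, and each point of $F$ has a neighbor in $Q_k\setminus F$.

A point $n$ lies in $F-S$ if and only if $F-n$ meets $S$. So $n$ lies in $F-Q_k$ but not in $F-(Q_k\setminus F')$ if and only if $\varnothing\neq(F-n)\cap Q_k\subset F'$. A translate of $F$ which meets $F$ is contained in $Q_k$, so this happens exactly when $n=0$ and $F'=F$. By \eqref{eq:complexity},
\[
\#\Lcal_{Q_k}(w)-\#\Lcal_{Q_k\setminus F'}(w)=\begin{cases}1&\text{if }F'=F,\\0&\text{if }F'\subsetneq F.\end{cases}
\]
Hence there are two patterns in $\Lcal_{Q_k}(w)$ which differ exactly on $F$. We let $k\to\infty$ and use compactness.
\end{proof}

We also need a standard fact on codings of circle rotations (compare \cite{AB}), whose proof we include.

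\begin{lemma}\label{lem:onedim}
Let $\beta\in\TT$ be irrational and let $g\colon\TT\to\Sigma$ be a right continuous step function which is invariant under no nonzero rotation. Let $\Delta$ be its set of jumps. For large $k$, the number of words $(g(u+j\beta))_{0\leq j<k}$, $u\in\TT$, equals the cardinality of $\Delta_k=\bigcup_{0\leq j<k}(\Delta-j\beta)$.
\end{lemma}

\begin{proof}
The word is constant on each of the $\#\Delta_k$ left closed arcs cut out by $\Delta_k$. We show that different arcs give different words. Let $\eta>0$ be smaller than the distance between any two points of $\Delta$.

For $u\neq v$, the functions $g(u+\cdot)$ and $g(v+\cdot)$ take different constant values on some open arc, and this arc contains some $j\beta$ with $j\geq0$. So $g(u'+j\beta)\neq g(v'+j\beta)$ for all $(u',v')$ near $(u,v)$. By compactness, for large $k$, points at distance at least $\eta$ give different words. If instead an arc $(u,v]$ of length less than $\eta$ meets $\Delta-j\beta$, it does so in exactly one point, and again $g(u+j\beta)\neq g(v+j\beta)$.
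\end{proof}

\subsection{Proof of Theorem~\ref{thm:D}}

\begin{proof}
We begin with a remark on rotation codings. The image of $\ZZd$ is dense in $\TT\times A$, because it meets every circle and its intersection with $\TT\times\{0\}$ is an infinite subgroup. For a fixed convention on the arcs, the set of $\rho$ which give a prescribed pattern is a finite union of half-open arcs, and its interior does not depend on the convention. So the rotation codings with given homomorphism and labels are uniformly recurrent and have the same patterns. The two codings with $\rho=0$ form a step pair with difference set $F$ for the subgroup $\{n:n^\star\in\TT\times\{0\}\}$. By Lemma~\ref{lem:linked}, a rotation coding satisfies \eqref{eq:complexity} if and only if it is linked.

Now let $w$ be uniformly recurrent and satisfy \eqref{eq:complexity}. It suffices to show that $w$ is a rotation coding. Let $(x,y)$ be the pair given by Lemma~\ref{lem:hole}. Both configurations are uniformly recurrent and have the same patterns as $w$. By Theorem~\ref{thm:C}, the pair is indistinguishable. By Theorem~\ref{thm:abelian} and Proposition~\ref{prop:ur}, it is a step pair for a finite index subgroup $H$ ordered by an injective homomorphism $\theta\colon H\to\TT$. As $\TT$ is divisible, $\theta$ extends to a homomorphism on $\ZZd$. Put
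\[
A=\ZZd/H,\qquad n^\star=(\theta(n),n+H).
\]
This homomorphism is injective. No coset contains exactly one point $f$ of $F$, since \eqref{eq:step} would then give $x_f=y_f$. In particular $H$ contains some $e=e_i$, because $0\in F$.

We claim that the number $m$ of cosets which miss $F$ is zero. Consider the connected sets $S_k=\{0,e,\dots,(k-1)e\}\subset H$, and for a coset $C$ put
\[
\Wcal_k(C)=\{\sigma^nx|_{S_k}:n\in C\}.
\]
If $C$ misses $F$, this set consists of one constant word. If $C$ meets $F$, then $x_n=g_C(\theta(n))$ for $n\in C$, where $g_C$ is a right continuous step function whose set of jumps is $\theta(F\cap C)$. A rotation which preserves $g_C$ permutes the jumps. It thus has finite order and lies in the torsion free group $\theta(H)$, so it is zero. Since $\theta(C)$ is dense and $\theta(e)$ is irrational, Lemma~\ref{lem:onedim} gives, for large $k$,
\[
\#\Wcal_k(C)=\#\big((F-S_k)\cap C\big)\geq k.
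\]
Summing over the cosets which meet $F$, we obtain
\begin{equation}\label{eq:sum}
\sum_{C\cap F\neq\varnothing}\#\Wcal_k(C)=\#(F-S_k)=\#\Lcal_{S_k}(x).
\end{equation}

For such $C$, the sets $\Wcal_k(C)$ form the language of an infinite minimal $\ZZ$-subshift $Y_C$, since they come from coding an irrational rotation by half-open arcs. If two of these subshifts were equal, we would have $\#\Lcal_{S_k}(x)\leq\#(F-S_k)-k+m$, which contradicts \eqref{eq:sum} for large $k$. So they are pairwise disjoint, and none contains a constant sequence. By compactness, for large $k$ the sets $\Wcal_k(C)$ in \eqref{eq:sum} are pairwise disjoint and contain no constant word. By \eqref{eq:sum} their union is all of $\Lcal_{S_k}(x)$. Hence $m=0$.

Every circle therefore contains at least two points of $F^\star$, and $x$ is constant on each of the $d+1$ left closed arcs. Since $\#\Lcal_{\{0\}}(x)=d+1$, these arcs carry distinct symbols. So $x$ is a rotation coding with $\rho=0$. By minimality, $w=\lim_j\sigma^{n_j}x$ for some sequence $(n_j)$. Passing to a subsequence, we may assume that $n_j^\star$ converges to some $\rho$, either weakly from the right or strictly from the left. Then $w$ is the coding at $\rho$ by left closed or right closed arcs, respectively.

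It remains to determine the possible groups. The condition $2\,\#A\leq d+1$ is necessary by definition. Assume that it holds, and partition $F$ into sets $F_a$, $a\in A$, each of size at least two, with $0\in F_0$. For $f\in F_a$ we set $f^\star=(\theta(f),a)$. We have $\theta(0)=0$, and the other angles can be chosen freely because $F\setminus\{0\}$ is a basis of $\ZZd$. The coding is linked if, for all $a,b\in A$ and all nonzero $f\in F_b$, the sets
\[
P=\theta(F_a)+\theta(f)\quad\text{and}\quad P'=\theta(F_{a+b})
\]
are linked. For $a=0$ this always holds, as both contain $\theta(f)$.

Choose the angles so that $\theta(F_0)=\{0,\frac4{16}\}$, with the value $0$ taken only at the origin, and $\theta(F_a)=\{\frac1{16},\frac9{16}\}$ for $a\neq0$. For $a\neq0$ there are three cases:
\[
\begin{array}{c|c|c}
 & 16\,P & 16\,P'\\ \hline
b=0 & \{5,13\} & \{1,9\}\\
b\neq0,\ a+b\neq0 & \{2,10\} & \{1,9\}\\
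b\neq0,\ a+b=0 & \{2,10\} & \{0,4\}
\end{array}
\]
In each case the points of $P$ and $P'$ strictly alternate around the circle, which persists under small perturbations. We perturb the $d$ angles $\theta(-e_i)$ to a totally irrational vector. The homomorphism becomes injective, and the resulting rotation codings are linked.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:MH}]
By Theorem~\ref{thm:D}, $w$ is a rotation coding with $2\,\#A\leq d+1$. If $d=2$, then $A=0$. If $A\neq0$, then each symbol of $w$ occurs in only one coset of the proper finite index subgroup $H=\{n:n^\star\in\TT\times\{0\}\}$. The orbit closure is then not minimal under $H$. This proves the first assertion.

In a Sturmian configuration, every symbol occurs in every coset of every finite index subgroup, because the coset has dense image in $\TT$. So for $d\geq3$, a linked rotation coding with $A=\ZZ/2\ZZ$ satisfies \eqref{eq:complexity} and is not Sturmian for any permutation of the alphabet.
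\end{proof}

\end{document}
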